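\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}

\newtheorem*{thmA}{Theorem~\ref{constr:metric}}
\newtheorem*{thmB}{Theorem~\ref{smale:main}}
\newtheorem*{thmC}{Theorem~\ref{hom:main}}
\newtheorem*{thmD}{Theorem~\ref{k:main}}

\title{Circle coordinates for binary factors\\ of shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
From two embeddings of one finite graph in another, Putnam constructed a
factor of a shift of finite type, modelled on binary expansion. He proved
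that it is locally expanding and that its inverse limit is a Smale space,
and he computed the homology of this Smale space and the K-theory of its
$C^{*}$-algebras. We give short, direct proofs of these results. The factor
is itself a Markov shift, over an alphabet made of finitely many circles and
points, and the usual metric on sequences is exactly doubled by the shift at
small scales. The invariants are then read off from the rule for carrying in
binary addition.
\end{abstract}

\section{Introduction}
\label{intro}

Hyperbolic dynamical systems have long been studied through symbolic models.
Ruelle's Smale spaces \cite{Ru} axiomatize the basic sets of Axiom A
diffeomorphisms, and Bowen's Markov partitions \cite{Bo} present each
irreducible one as a finite-to-one factor of a shift of finite type. The
prototype is binary expansion, which presents the doubling map of the circle
as a factor of the full $2$-shift.

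In \cite{Pu:bin}, Putnam starts with the shift and builds the factor. Given
two embeddings $\xi^{0},\xi^{1}$ of a graph $H$ in a graph $G$, he treats the
edges $\xi^{0}(h)$ and $\xi^{1}(h)$ as the digits $0$ and $1$, and identifies
paths in $G$ just as one identifies $0111\ldots$ with $1000\ldots$. This
gives a factor $(X_{\xi}^{+},\sigma_{\xi})$ of the one-sided shift
$X_{G}^{+}$. Its inverse limit $(X_{\xi},\sigma_{\xi})$ is a factor of the
two-sided shift $X_{G}$. He shows that $X_{\xi}$ is a Smale space and
computes its invariants. These systems have since been used in models for
Kirchberg algebras \cite{DPS}.

The proofs in \cite{Pu:bin} are long. The metric is defined recursively on
the sets of paths having exactly $k$ edges outside the images of $H$. The
triangle inequality and the expansion are checked by cases, and the pieces
are joined by a limiting argument. The K-theory is obtained from the main
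theorems of two other papers, \cite{Ha} for the stable algebra and
\cite{Pu:preK} for the unstable one. A second approach is due to Hume and
Whittaker \cite{HW}. They identify $X_{\xi}^{+}$ with the limit space of a
contracting, regular self-similar groupoid action, to which the general
theory of \cite{BBGHSW} applies. They also pass, by an out-splitting, to a
Katsura--Exel--Pardo action, which explains the form of the K-groups of the
Ruelle algebras.

Our proof uses neither route. At each position of a path we record the edge,
with its digit forgotten, together with the point of $\R/\Z$ whose binary
expansion begins there. This turns $X_{\xi}^{+}$ into a space of sequences
defined by a nearest-neighbour rule, and the metric can be written down at
once.

Throughout, $G$ is irreducible and $\xi$ satisfies conditions (H0) and (H1)
of section \ref{prelim}, where the notation is explained. The first result
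concerns the one-sided system.

\begin{thmA}
The topology of $X_{\xi}^{+}$ is given by an explicit metric $d_{\xi}$ such
that
\[
d_{\xi}(\sigma_{\xi}(x),\sigma_{\xi}(y))=2d_{\xi}(x,y)
\quad\text{whenever } d_{\xi}(x,y)\leq 2^{-1}.
\]
If $d_{\xi}(x,\sigma_{\xi}(y))\leq 2^{-1}$, there is $z$ with
$\sigma_{\xi}(z)=x$ and $d_{\xi}(z,y)=2^{-1}d_{\xi}(x,\sigma_{\xi}(y))$. In
particular, $\sigma_{\xi}$ is open.
\end{thmA}

The second concerns the inverse limit, with the induced metric.

\begin{thmB}
$(X_{\xi},d_{\xi},\sigma_{\xi})$ is a Smale space with constants
$\epsilon_{X_{\xi}}=\lambda=2^{-1}$. The factor map
$\pi_{\xi}:X_{G}\to X_{\xi}$ is $s$-bijective and at most two-to-one.
\end{thmB}

The invariants are expressed through the adjacency matrices and dimension
groups of the two graphs. We write $(D,A)$ for a group with an automorphism.
On the left of each formula, the automorphism is the one induced by
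$\sigma_{\xi}$.

\begin{thmC}
The homology of $(X_{\xi},\sigma_{\xi})$ vanishes outside degrees $0$ and
$1$, and
\[
\begin{array}{ll}
H^{s}_{0}\cong (D^{s}(G),A_{G}^{-1}), & H^{s}_{1}\cong (D^{s}(H),A_{H}^{-1}),\\[2pt]
H^{u}_{0}\cong (D^{u}(G),A_{G}^{T}), & H^{u}_{1}\cong (D^{u}(H),A_{H}^{T}).
\end{array}
\]
\end{thmC}

\begin{thmD}
Suppose that $G$ has a cycle avoiding both images of $H^{1}$. The stable and
unstable algebras $S,U$ of $(X_{\xi},\sigma_{\xi})$ satisfy
\[
\begin{array}{ll}
K_{0}(S)\cong (D^{u}(G),A_{G}^{T}), & K_{1}(S)\cong (D^{u}(H),A_{H}^{T}),\\[2pt]
K_{0}(U)\cong (D^{s}(G),A_{G}^{-1}), & K_{1}(U)\cong (D^{s}(H),A_{H}^{-1}),
\end{array}
\]
where the isomorphisms for $K_{0}$ preserve order. The Ruelle algebras
satisfy
\begin{align*}
K_{0}(R^{s})&\cong \coker(I-A_{G}^{T})\oplus\ker(I-A_{H}^{T}),\\
K_{1}(R^{s})&\cong \coker(I-A_{H}^{T})\oplus\ker(I-A_{G}^{T}),
\end{align*}
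and the same formulas hold for $R^{u}$ without the transposes.
\end{thmD}

The standing hypotheses of \cite{Pu:bin} imply all of ours. (For the
dynamical statements they were already relaxed in \cite{HW}.) Our metric is
not the one in \cite{Pu:bin}. It gives the same topology, and hence the same
invariants, and it improves the estimate
$2d_{\xi}(x,y)\leq d_{\xi}(\sigma_{\xi}(x),\sigma_{\xi}(y))\leq 8d_{\xi}(x,y)$
proved there for $d_{\xi}(x,y)\leq 2^{-2}$. Putnam deduces from the last
theorem and classification that every Ruelle algebra of a mixing Smale space
comes from a binary factor. We have nothing to add to that deduction.

Several of the ingredients are old. The circle-valued function is Putnam's
$\theta$, which we evaluate along the whole orbit; taking a weighted supremum
along orbits is a familiar way to adapt a metric. The resulting sequence
space is the path space of a topological graph of the kind used by Katsura
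\cite{Ka:IV}. The carry rule is the Exel--Pardo action \cite{EP}, which was
brought to this setting in \cite{HW}. The relations in section \ref{k} are
those of the gauge-invariant part of Katsura's algebras \cite{Ka:act}, and
they contain the twice-around embedding of Bunce and Deddens \cite{BD}. For
the homology we use the same complex as Putnam, with a smaller presentation.
What is offered here is the use of these coordinates to prove the theorems
directly. We quote only the general framework of Smale spaces, their homology
and their groupoids, together with standard $C^{*}$-algebra theory and
K-theory.

Section \ref{prelim} fixes notation. Section \ref{constr} introduces the
coordinates and the metric, and section \ref{smale} treats the inverse limit.
The homology is computed in section \ref{hom} and the K-theory in section
\ref{k}, where one lemma serves for both the stable and the unstable algebra.
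Section \ref{real} recovers the description of the components of
$X_{\xi}^{+}$ and its embedding in $\R^{3}$.

\section{Preliminaries}
\label{prelim}

A graph $G$ consists of finite sets $G^{0}$, $G^{1}$ of vertices and edges,
with initial and terminal maps $i,t:G^{1}\to G^{0}$. The spaces $X_{G}^{+}$
and $X_{G}$ consist of the sequences of edges with $t(x_{n})=i(x_{n+1})$,
indexed by $n\geq 0$ and by $n\in\Z$ respectively. The left shift on any
space of sequences is denoted by $\sigma$. For distinct $x,y$ in $X_{G}^{+}$
we put $d_{G}(x,y)=2^{-k}$, where $k$ is the first index at which they
differ.

Let $A_{G}(v,w)$ be the number of edges from $v$ to $w$. Regarding the
vertices as the basis of $\Z^{G^{0}}$, we have
\[
A_{G}v=\sum_{t(e)=v}i(e),\qquad A_{G}^{T}v=\sum_{i(e)=v}t(e).
\]
The ordered groups $D^{s}(G)$ and $D^{u}(G)$ are the stationary inductive
limits of $\Z^{G^{0}}$ under $A_{G}$ and $A_{G}^{T}$ respectively. The same
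matrices induce automorphisms of these limits. Vertices lying on no
bi-infinite path may be added or deleted without changing the limits or the
automorphisms.

Fix an irreducible graph $G$ and graph embeddings
$\xi^{0},\xi^{1}:H\to G$ such that
\begin{itemize}
\item[(H0)] $\xi^{0}$ and $\xi^{1}$ agree on $H^{0}$,
\item[(H1)] $\xi^{0}(H^{1})$ and $\xi^{1}(H^{1})$ are disjoint.
\end{itemize}
We regard $H^{0}$ as a subset of $G^{0}$ and, when convenient, enlarge
$A_{H}$ by zeros to a matrix indexed by $G^{0}$. We call an edge
$e=\xi^{j}(h)$ \emph{binary}, and give it the \emph{digit}
$\varepsilon(e)=j$ and the weight $\beta(e)=2^{-1}$. Every other edge is
\emph{plain}, and has $\varepsilon(e)=\beta(e)=0$. Let $G_{\xi}$ be the graph
obtained by identifying $\xi^{0}(h)$ with $\xi^{1}(h)$ for each $h$, and let
$\tau:G\to G_{\xi}$ be the quotient map. The words binary and plain, and the
weight $\beta$, make sense in $G_{\xi}$ as well.

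Putnam assumes in addition that $G$ is primitive and that each binary edge
has a plain edge with the same endpoints. His hypotheses thus guarantee a
cycle of plain edges.

\begin{defn}
\label{prelim:rel}
For $x,y$ in $X_{G}^{+}$, write $x\sim_{\xi}y$ if $x=y$ or if, possibly after
interchanging $x$ and $y$, there are $m\geq 0$ and a path $(h_{n})_{n\geq m}$
in $H$ such that
\begin{enumerate}
\item $x_{n}=\xi^{1}(h_{n})$ and $y_{n}=\xi^{0}(h_{n})$ for $n\geq m$,
\item if $m>0$, then $(x_{m-1},y_{m-1})$ is either $(\xi^{0}(h),\xi^{1}(h))$
with $h$ in $H^{1}$, or $(e,e)$ with $e$ plain,
\item $x_{n}=y_{n}$ for $n<m-1$.
\end{enumerate}
Let $\pi_{\xi}:X_{G}^{+}\to X_{\xi}^{+}$ be the quotient map, and let
$\sigma_{\xi}$ be the map induced by $\sigma$. Let $X_{\xi}$ be the space of
sequences $(x^{n})_{n\geq 0}$ in $X_{\xi}^{+}$ with
$\sigma_{\xi}(x^{n+1})=x^{n}$. The induced homeomorphism of $X_{\xi}$ and the
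induced map $X_{G}\to X_{\xi}$ are again denoted by $\sigma_{\xi}$ and
$\pi_{\xi}$.
\end{defn}

\begin{rem}
The case $m=0$ is not listed in the definition in the arXiv version of
\cite{Pu:bin}, but it is used there, and is needed for shift invariance. That
version also interchanges $i$ and $t$ in defining $A_{G}$, $D^{s}$ and
$D^{u}$. We follow the convention of \cite{Pu:HSm} for the dimension groups.
It is the one that the stated formulas require, even when $H$ has no edges.
\end{rem}

\section{Construction}
\label{constr}

For a one- or two-sided path $x$ in $G$, put
\[
r_{n}(x)=\sum_{m\geq n}\beta(x_{n})\cdots\beta(x_{m})\,\varepsilon(x_{m})
\in[0,1].
\]
This is the number whose binary digits are read from position $n$ up to the
next plain edge. Since $\beta\leq 2^{-1}$, the sequence $r_{n}(x)$ is the
unique bounded solution of
\begin{equation}
\label{eq:rec}
r_{n}=\beta(x_{n})\bigl(\varepsilon(x_{n})+r_{n+1}\bigr).
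\end{equation}
If $x$ and $y$ agree in positions $n,\ldots,k-1$, then
$|r_{n}(x)-r_{n}(y)|\leq 2^{n-k}$.

\begin{defn}
A \emph{symbol} is a pair $(e,\theta)$ in $G_{\xi}^{1}\times\R/\Z$, with
$\theta=0$ if $e$ is plain. We say that $(e,\theta)$ \emph{precedes}
$(e',\theta')$, written $(e,\theta)\to(e',\theta')$, if $t(e)=i(e')$ and,
when $e$ is binary, $2\theta=\theta'$. Let $Y^{+}$ and $Y$ be the compact
spaces of one- and two-sided sequences of symbols in which each term precedes
the next. Define $\Pi:X_{G}^{+}\to Y^{+}$ and $\Pi:X_{G}\to Y$ by
\[
\Pi(x)_{n}=\bigl(\tau(x_{n}),\,r_{n}(x)+\Z\bigr).
\]
\end{defn}

For a symbol $a=(e,\theta)$ and a real number $s$, we write $a+s$ for
$(e,\theta+s)$, and we write $\beta(a)$, $i(a)$ for $\beta(e)$, $i(e)$. Let
$\|\theta\|$ be the distance from $\theta$ to $0$ in $\R/\Z$. We give the set
of symbols the metric
\[
\rho\bigl((e,\theta),(e',\theta')\bigr)=
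\begin{cases}
2\|\theta-\theta'\|, & e=e',\\
1, & e\neq e'.
\end{cases}
\]
Thus each circle has diameter $1$.

\begin{lemma}
\label{constr:local}
Suppose that $a\to b$.
\begin{enumerate}
\item If $a'\to b'$ and $\rho(a,a')\leq 2^{-1}$, then
$\rho(a,a')\leq 2^{-1}\rho(b,b')$.
\item If $s$ is real and $b+s$ is a symbol, then $a+\beta(a)s\to b+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part, $a$ and $a'$ have the same edge. If it is plain, then
$a=a'$. If it is binary, use the fact that $\|2\theta\|=2\|\theta\|$ for
$\|\theta\|\leq 1/4$. The second part is immediate from the definition.
\end{proof}

We turn to the rule for carrying.

\begin{defn}
For $k$ in $\Z$ and $e$ in $G^{1}$, let $k\cdot e$ and $k|_{e}$ be the unique
edge and integer such that
\begin{equation}
\label{eq:carry}
\tau(k\cdot e)=\tau(e),\qquad
\beta(e)\bigl(k+\varepsilon(e)-\varepsilon(k\cdot e)\bigr)=k|_{e}.
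\end{equation}
A \emph{carry sequence} from a path $x$ to a path $y$ is a sequence of
integers with $y_{n}=c_{n+1}\cdot x_{n}$ and $c_{n}=c_{n+1}|_{x_{n}}$.
\end{defn}

For a plain edge, $k\cdot e=e$ and $k|_{e}=0$. For a binary edge, we add $k$
to the digit, keep the result modulo $2$, and carry $k|_{e}$ to the left. It
follows from (\ref{eq:carry}) that
\begin{equation}
\label{eq:cocycle}
(k+l)\cdot e=k\cdot(l\cdot e),\qquad (k+l)|_{e}=k|_{l\cdot e}+l|_{e}.
\end{equation}
In particular, $e\mapsto k\cdot e$ is a permutation preserving $i$ and $t$.

\begin{lemma}
\label{constr:carry}
Suppose that $\tau(x_{n})=\tau(y_{n})$. Let $c_{n},c_{n+1}$ be integers, and
put $\Delta_{m}=r_{m}(x)-r_{m}(y)-c_{m}$ for $m=n,n+1$. Then
\[
y_{n}=c_{n+1}\cdot x_{n}\ \text{ and }\ c_{n}=c_{n+1}|_{x_{n}}
\quad\Longleftrightarrow\quad
\Delta_{n}=\beta(x_{n})\Delta_{n+1}.
\]
These conditions hold whenever $|\Delta_{n}|,|\Delta_{n+1}|\leq 1/4$.
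\end{lemma}

\begin{proof}
By (\ref{eq:rec}),
\[
\Delta_{n}-\beta(x_{n})\Delta_{n+1}
=\beta(x_{n})\bigl(c_{n+1}+\varepsilon(x_{n})-\varepsilon(y_{n})\bigr)-c_{n}.
\]
Comparison with (\ref{eq:carry}) gives the equivalence. The right side lies
in $\frac12\Z$, so it is zero if its absolute value is at most $3/8$.
\end{proof}

\begin{prop}
\label{constr:model}
In both the one- and the two-sided case, $\Pi$ is a continuous surjection
commuting with the shifts, and the following hold.
\begin{enumerate}
\item $\Pi(x)=\Pi(y)$ if and only if there is a carry sequence from $x$ to
$y$ with values in $\{-1,0,1\}$. Such a sequence is unique.
\item $\Pi$ is at most two-to-one, and a path ending in plain edges is alone
in its fibre.
\end{enumerate}
In the one-sided case, $\Pi(x)=\Pi(y)$ if and only if $x\sim_{\xi}y$.
\end{prop}

\begin{proof}
Continuity and equivariance are clear. Given a sequence $(e_{n},\theta_{n})$
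in $Y^{+}$ or $Y$, represent $\theta_{n}$ by $r_{n}$ in $[0,1)$. If $e_{n}$
is binary, then $2r_{n}-r_{n+1}$ is $0$ or $1$, and we let $x_{n}$ be the
edge above $e_{n}$ with this digit. Otherwise let $x_{n}=e_{n}$. Then
(\ref{eq:rec}) holds, so $r_{n}=r_{n}(x)$. Hence $\Pi$ is onto.

If $\Pi(x)=\Pi(y)$, then $c_{n}=r_{n}(x)-r_{n}(y)$ lies in $\{-1,0,1\}$, and
it is a carry sequence by Lemma \ref{constr:carry}. Conversely, for a bounded
carry sequence, $\Delta_{n}$ is bounded and
$\Delta_{n}=\beta(x_{n})\Delta_{n+1}$, so $\Delta_{n}=0$. This proves part 1.

The possible steps of such a sequence are
\[
\begin{array}{cc|l}
c_{n} & c_{n+1} & (x_{n},y_{n})\\ \hline
0 & 0 & (e,e),\ e\text{ arbitrary}\\
0 & 1 & (\xi^{0}(h),\xi^{1}(h)),\text{ or }(e,e)\text{ with }e\text{ plain}\\
1 & 1 & (\xi^{1}(h),\xi^{0}(h))
\end{array}
\]
together with those obtained by negating $c$ and interchanging $x$ and $y$.
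So $c$ is constant, or changes once, from $0$ to $\pm1$. In the one-sided
case this is exactly Definition \ref{prelim:rel}. Finally, $y$ is determined
by $x$ and the eventual value of $c$. That value can be $1$ only if $x$ ends
in edges of $\xi^{1}(H^{1})$, and $-1$ only if $x$ ends in edges of
$\xi^{0}(H^{1})$. This proves part 2.
\end{proof}

A continuous surjection of compact Hausdorff spaces is a quotient map. We may
therefore identify $(X_{\xi}^{+},\sigma_{\xi},\pi_{\xi})$ with
$(Y^{+},\sigma,\Pi)$, and we do so from now on.

\begin{thm}
\label{constr:metric}
The formula
\[
d_{\xi}(x,y)=\sup_{n\geq 0}2^{-n}\rho(x_{n},y_{n})
\]
defines a metric giving the topology of $X_{\xi}^{+}$, with the following
properties.
\begin{enumerate}
\item If $d_{\xi}(x,y)\leq 2^{-1}$, then
$d_{\xi}(\sigma_{\xi}(x),\sigma_{\xi}(y))=2d_{\xi}(x,y)$.
\item If $d_{\xi}(x,\sigma_{\xi}(y))\leq 2^{-1}$, there is $z$ with
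$\sigma_{\xi}(z)=x$ and $d_{\xi}(z,y)=2^{-1}d_{\xi}(x,\sigma_{\xi}(y))$.
\item For $x,y$ in $X_{G}^{+}$,
$d_{G_{\xi}}(\tau(x),\tau(y))\leq d_{\xi}(\pi_{\xi}(x),\pi_{\xi}(y))
\leq 2d_{G}(x,y)$.
\end{enumerate}
In particular, $\sigma_{\xi}$ is open and is a local homeomorphism.
\end{thm}

\begin{proof}
This is a standard metric for the product topology, and
\[
d_{\xi}(x,y)=\max\bigl\{\rho(x_{0},y_{0}),\
2^{-1}d_{\xi}(\sigma_{\xi}(x),\sigma_{\xi}(y))\bigr\}.
\]
If $\rho(x_{0},y_{0})\leq 2^{-1}$, the first term is at most the second, by
Lemma \ref{constr:local}(1). This proves part 1.

For part 2, write $x_{0}=y_{1}+s$ with $|s|\leq 1/4$, and put
$z=(y_{0}+\beta(y_{0})s,x_{0},x_{1},\ldots)$. This lies in $X_{\xi}^{+}$ by
Lemma \ref{constr:local}(2). Since $\rho(z_{0},y_{0})\leq 1/4$, the argument
just given applies to $z$ and $y$.

The lower bound in part 3 holds because symbols with different edges are at
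distance $1$. For the upper bound, if $d_{G}(x,y)=2^{-k}$, then
$\rho(\Pi(x)_{n},\Pi(y)_{n})\leq 2\cdot 2^{n-k}$ for every $n$.
\end{proof}

\section{Smale spaces}
\label{smale}

A compact metric space $(X,d)$ with a homeomorphism $\varphi$ is a
\emph{Smale space} if there are $\epsilon_{X}>0$, $0<\lambda<1$ and a
continuous operation $[x,y]\in X$, defined for $d(x,y)\leq\epsilon_{X}$, such
that
\[
[x,x]=x,\quad [[x,y],z]=[x,z],\quad [x,[y,z]]=[x,z],\quad
[\varphi(x),\varphi(y)]=\varphi[x,y]
\]
whenever both sides are defined, and
\begin{align*}
d(\varphi(x),\varphi(y))&\leq\lambda d(x,y)\quad\text{if }[x,y]=y,\\
d(\varphi^{-1}(x),\varphi^{-1}(y))&\leq\lambda d(x,y)\quad\text{if }[x,y]=x.
\end{align*}
Points $x,y$ are \emph{stably} (\emph{unstably}) equivalent if
$d(\varphi^{n}(x),\varphi^{n}(y))\to0$ as $n\to+\infty$ ($n\to-\infty$). A
factor map is \emph{$s$-bijective} if it maps each stable class bijectively
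onto a stable class. Inverse limits of open expanding maps are a classical
source of Smale spaces \cite[7.26]{Ru}, but here the axioms can be checked
directly.

We identify $X_{\xi}$ with $Y$ by putting $x^{n}=(x_{-n},x_{-n+1},\ldots)$.
Then $\sigma_{\xi}=\sigma$, $\pi_{\xi}=\Pi$, and the inverse limit metric is
\[
d_{\xi}(x,y)=\sup_{n\geq0}2^{-n}d_{\xi}(x^{n},y^{n})
=\sup_{n\in\Z}2^{-|n|}\rho(x_{n},y_{n}).
\]

\begin{thm}
\label{smale:main}
$(X_{\xi},d_{\xi},\sigma_{\xi})$ is a Smale space with constants
$\epsilon_{X_{\xi}}=\lambda=2^{-1}$. The factor map
$\pi_{\xi}:X_{G}\to X_{\xi}$ is $s$-bijective and at most two-to-one.
\end{thm}

\begin{proof}
If $d_{\xi}(x,y)\leq 2^{-1}$, there is a unique $s=s(x,y)$ in $[-1/4,1/4]$
with $x_{0}=y_{0}+s$, where we take $s=0$ if $y_{0}$ is plain. Define
\[
[x,y]_{n}=
\begin{cases}
x_{n}, & n\geq0,\\
y_{n}+\beta(y_{n})\cdots\beta(y_{-1})\,s, & n<0.
\end{cases}
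\]
This lies in $X_{\xi}$ by Lemma \ref{constr:local}(2), and it depends
continuously on $(x,y)$. The first two identities are clear. The third and
fourth reduce, respectively, to
\[
s(x,[y,z])+s(y,z)=s(x,z),\qquad
s(x,y)=\beta(y_{0})\,s(\sigma(x),\sigma(y)).
\]
The two sides of the first equation differ by an integer of absolute value at
most $3/4$. The two sides of the second differ by an element of $\frac12\Z$
of absolute value at most $3/8$. So both equations hold.

Write $\rho_{n}=\rho(x_{n},y_{n})$. If $[x,y]=y$, then $\rho_{n}=0$ for
$n\geq0$, so $\sigma$ halves the distance. If $[x,y]=x$, then
$\rho_{n}\leq 2^{n}\rho_{0}$ for $n<0$, so
\[
d_{\xi}(\sigma^{-1}(x),\sigma^{-1}(y))=\sup_{n}2^{-|n+1|}\rho_{n}
\leq 2^{-1}d_{\xi}(x,y).
\]
Hence $X_{\xi}$ is a Smale space.

If $\rho_{n}\leq 2^{-1}$ for all $n\geq N$, then iterating Lemma
\ref{constr:local}(1) gives $\rho_{n}=0$ for all $n\geq N$. So in $X_{\xi}$,
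as in $X_{G}$, two points are stably equivalent exactly when they agree in
all large positions. For $x$ in $X_{G}$, the map
\[
e\mapsto\bigl(\tau(e),\ \beta(e)(\varepsilon(e)+r_{n}(x))+\Z\bigr)
\]
is a bijection from the edges ending at $i(x_{n})$ to the symbols preceding
$\Pi(x)_{n}$, because the two digits give the two halves of $r_{n}(x)+\Z$.
Working leftwards with (\ref{eq:rec}), we see that $\Pi$ restricts to a
bijection
\begin{equation}
\label{eq:cyl}
\{y\in X_{G}\mid y_{m}=x_{m},\ m\geq n\}\longrightarrow
\{y\in X_{\xi}\mid y_{m}=\Pi(x)_{m},\ m\geq n\}.
\end{equation}
Taking the union over $n$ shows that $\pi_{\xi}$ is $s$-bijective. The last
claim is Proposition \ref{constr:model}(2).
\end{proof}

The bijections (\ref{eq:cyl}) are homeomorphisms, by compactness. In
particular, the stable sets of $X_{\xi}$ are totally disconnected.

\section{Homology}
\label{hom}

We need two general facts from \cite{Pu:HSm}.

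The first describes the dimension groups of edge shifts (sections 3.3--3.5
there). For a graph $\Gamma$, the groups $D^{s}(X_{\Gamma})$ and
$D^{u}(X_{\Gamma})$ are $D^{s}(\Gamma)$ and $D^{u}(\Gamma)$, and the shift
induces $A_{\Gamma}^{-1}$ and $A_{\Gamma}^{T}$ on them. Suppose that a graph
homomorphism $\eta:\Gamma\to G$ is \emph{left-covering}, that is, it maps the
edges ending at each vertex $w$ bijectively onto those ending at $\eta(w)$.
Then the induced maps $\eta^{s}:D^{s}(\Gamma)\to D^{s}(G)$ and
$\eta^{u*}:D^{u}(G)\to D^{u}(\Gamma)$ are given, at each stage of the limits,
by
\begin{equation}
\label{eq:induced}
w\mapsto\eta(w),\qquad v\mapsto\sum_{\eta(w)=v}w.
\end{equation}

The second is the form that the homology takes for a two-to-one map (Chapter
4 and section 5.1 there, in particular Theorem 5.1.10). Suppose that a Smale
space $X$ has totally disconnected stable sets, and that $\pi:X_{G}\to X$ is
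an $s$-bijective factor map which is at most two-to-one. Let
$\Sigma=\{(x,y)\mid\pi(x)=\pi(y)\}$. This is a shift of finite type, with
coordinate projections $\eta_{0},\eta_{1}$ and flip $\kappa$. Then $H^{s}_{1}$
and $H^{s}_{0}$ are the kernel and cokernel of
\[
\eta_{0}^{s}-\eta_{1}^{s}:\ D^{s}(\Sigma)/\{a\mid\kappa a=a\}
\longrightarrow D^{s}(X_{G}),
\]
and $H^{u}_{0}$ and $H^{u}_{1}$ are the kernel and cokernel of
\[
\eta_{0}^{u*}-\eta_{1}^{u*}:\ D^{u}(X_{G})\longrightarrow
\{a\in D^{u}(\Sigma)\mid\kappa a=-a\}.
\]
The other groups vanish. The canonical automorphisms are induced by the
shifts, regarded as $s$-bijective maps for $H^{s}$ and as $u$-bijective maps
for $H^{u}$.

\begin{thm}
\label{hom:main}
The homology of $(X_{\xi},\sigma_{\xi})$ vanishes outside degrees $0$ and
$1$, and
\[
\begin{array}{ll}
H^{s}_{0}\cong (D^{s}(G),A_{G}^{-1}), & H^{s}_{1}\cong (D^{s}(H),A_{H}^{-1}),\\[2pt]
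H^{u}_{0}\cong (D^{u}(G),A_{G}^{T}), & H^{u}_{1}\cong (D^{u}(H),A_{H}^{T}).
\end{array}
\]
\end{thm}

\begin{proof}
By section \ref{smale}, the description above applies to $\pi_{\xi}$. Let
$\Gamma$ have vertices $G^{0}\times\{-1,0,1\}$ and edges
$G^{1}\times\{-1,0,1\}$, where $(e,c)$ runs from $(i(e),c|_{e})$ to
$(t(e),c)$. By Proposition \ref{constr:model}(1), sending a path
$(x_{n},c_{n+1})_{n}$ to the pair $(x,y)$ with $y_{n}=c_{n+1}\cdot x_{n}$
identifies $X_{\Gamma}$ with $\Sigma$. The flip is the graph automorphism
which sends $(e,c)$ to $(c\cdot e,-c)$ and $(v,c)$ to $(v,-c)$.

The two projections come from the graph homomorphisms $(e,c)\mapsto e$ and
$(e,c)\mapsto c\cdot e$. Both are left-covering, and they agree on vertices.
By (\ref{eq:induced}), both boundary maps are zero. This settles degree $0$.

For degree $1$, we may take the quotient and the subgroup at each stage,
since inductive limits are exact. The quotient of $\Z^{\Gamma^{0}}$ by its
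$\kappa$-fixed subgroup has basis $(v,1)$, $v\in G^{0}$. The subgroup on which
$\kappa=-1$ has basis $(v,1)-(v,-1)$. The only edges of $\Gamma$ starting at a
vertex with $c\neq0$ are $(\xi^{1}(h),1)$ and $(\xi^{0}(h),-1)$, for $h$ in
$H^{1}$. They form two copies of $H$, exchanged by $\kappa$. Hence
$A_{\Gamma}$ acts on the quotient as $A_{H}$, and $A_{\Gamma}^{T}$ acts on the
subgroup as $A_{H}^{T}$. Passing to the limit gives the groups and their
automorphisms.
\end{proof}

\section{Groupoids, $C^{*}$-algebras and K-theory}
\label{k}

We recall the definitions from \cite{Pu:Sma,PS}. Let $Q$ be a finite invariant
subset of an irreducible Smale space $(X,\varphi)$, and fix a small
$\epsilon>0$. Let $X^{u}(Q)$ be the set of points unstably equivalent to a
point of $Q$. It is the increasing union, over $N$, of the sets of points
whose orbit stays within $\epsilon$ of that of a point of $Q$ at all times
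$n\leq-N$. Each of these sets is declared open, with its relative topology
from $X$. The groupoid $\cG^{s}$ is stable equivalence on $X^{u}(Q)$. It is
the increasing union of the sets
\[
\cG^{s}_{N}=\{(x,y)\mid d(\varphi^{n}(x),\varphi^{n}(y))<\epsilon
\text{ for all }n\geq N\},
\]
each of which is declared open, with its relative topology from
$X^{u}(Q)\times X^{u}(Q)$. Reversing time gives $X^{s}(Q)$, $\cG^{u}$ and
$\cG^{u}_{N}$. Both groupoids are \'etale and amenable, and up to equivalence
they do not depend on $Q$. One puts $S=C^{*}(\cG^{s})$ and
$U=C^{*}(\cG^{u})$. The Ruelle algebras $R^{s}$ and $R^{u}$ are their crossed
products by the automorphism $f\mapsto f\circ(\varphi\times\varphi)^{-1}$.

In this section, we assume that $G$ has a cycle of plain edges. As in
\cite{Pu:bin}, we let $P\subseteq X_{G}$ be the periodic orbit it defines, and
take $Q=\pi_{\xi}(P)$.

\begin{thm}
\label{k:main}
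With the automorphisms induced by $\sigma_{\xi}$, we have
\[
\begin{array}{ll}
K_{0}(S)\cong (D^{u}(G),A_{G}^{T}), & K_{1}(S)\cong (D^{u}(H),A_{H}^{T}),\\[2pt]
K_{0}(U)\cong (D^{s}(G),A_{G}^{-1}), & K_{1}(U)\cong (D^{s}(H),A_{H}^{-1}),
\end{array}
\]
where the isomorphisms for $K_{0}$ preserve order. Moreover,
\begin{align*}
K_{0}(R^{s})&\cong \coker(I-A_{G}^{T})\oplus\ker(I-A_{H}^{T}),\\
K_{1}(R^{s})&\cong \coker(I-A_{H}^{T})\oplus\ker(I-A_{G}^{T}),
\end{align*}
where the matrices act on $\Z^{G^{0}}$ and $\Z^{H^{0}}$. The same formulas
hold for $R^{u}$ without the transposes.
\end{thm}

The formulas for the Ruelle algebras follow from the others. The
Pimsner--Voiculescu sequence \cite{PV} exhibits $K_{j}(R^{s})$ as an
extension with subgroup $\coker(1-(\sigma_{\xi})_{*})$, computed on
$K_{j}(S)$, and quotient $\ker(1-(\sigma_{\xi})_{*})$, computed on
$K_{1-j}(S)$. A square integer matrix $A$ acts as the identity on the kernel
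and cokernel of $I-A$, so these groups are unchanged by passing to the
inductive limit. The kernels are free, so the extensions split. The same
argument applies to $R^{u}$, since $1-A^{-1}=-A^{-1}(1-A)$.

We shall show that $S$ and $U$ have the same presentation, up to reversing
the graphs. Let $L_{n}$ be the set of left-infinite paths
$p=(p_{m})_{m\leq n}$ in $G$ which agree with a point of $P$ in all
sufficiently negative positions, and put $t(p)=t(p_{n})$. As $G$ is
irreducible, $t:L_{n}\to G^{0}$ is onto. The shift maps $L_{n}$ bijectively
to $L_{n-1}$.

\begin{lemma}
\label{k:lemma}
Let $C$ be a $C^{*}$-algebra containing elements $w(p,k,q)$, for all $n,k$ in
$\Z$ and $p,q$ in $L_{n}$ with $t(p)=t(q)$. Suppose that
\begin{itemize}
\item[(W1)] for paths in the same $L_{n}$, $w(p,k,q)^{*}=w(q,-k,p)$ and
\[
w(p,k,q)\,w(p',l,q')=\delta_{q,p'}\,w(p,k+l,q'),
\]
\item[(W2)] $w(p,k,q)=\sum_{i(e)=t(p)}w(p(k\cdot e),k|_{e},qe)$,
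\item[(W3)] these elements are non-zero and have dense linear span.
\end{itemize}
Then $K_{0}(C)\cong D^{u}(G)$ as ordered groups, and $K_{1}(C)\cong D^{u}(H)$.
An automorphism sending each $w(p,k,q)$ to $w(\sigma(p),k,\sigma(q))$ induces
$A_{G}^{T}$ and $A_{H}^{T}$ on these groups.
\end{lemma}

\begin{proof}
Let $z$ be the generator of $C(\T)$, and put
\[
B_{n}=\bigoplus_{v\in G^{0}}C(\T)\otimes
\cK\bigl(\ell^{2}\{p\in L_{n}\mid t(p)=v\}\bigr),
\]
with matrix units $E_{p,q}$. By (W1), there is a homomorphism
$\psi_{n}:B_{n}\to C$ sending $z^{k}\otimes E_{p,q}$ to $w(p,k,q)$. Define a
homomorphism $\phi_{n}:B_{n}\to B_{n+1}$ by sending $f\otimes E_{p,q}$ to the
sum of the following blocks. For each plain edge $e$ leaving $t(p)$, take
$f(1)\otimes E_{pe,qe}$. For each $h$ in $H^{1}$ leaving $t(p)$, take
\[
f(V),\qquad V=\begin{pmatrix}0&z\\1&0\end{pmatrix},
\]
placed in rows $p\xi^{0}(h),p\xi^{1}(h)$ and columns
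$q\xi^{0}(h),q\xi^{1}(h)$. Column $j$ of $V^{k}$ has the single entry
$z^{k'}$, in row $j'$, where $k+j=2k'+j'$. So (W2) says that
$\psi_{n+1}\circ\phi_{n}=\psi_{n}$, and (W3) gives a surjection
$\varinjlim B_{n}\to C$.

To prove that it is injective, it suffices to show that $\ker\psi_{n}$ maps
to zero in the limit. We may treat the summand of each vertex $v$ separately.
Suppose first that, for some $m$, no path of length $m$ in $H$ starts at $v$.
Every path of length $m$ in $G$ from $v$ then contains a plain edge, so the
summand is mapped into the constant functions in $B_{n+m}$. On these,
$\psi_{n+m}$ is injective, by (W3) and the simplicity of $\cK$.

Otherwise, we claim that $\psi_{n}$ is injective on the summand. For this we
need the unitary $u=w(p,1,p)$, $t(p)=v$, to have spectrum $\T$ in its corner.
If $h$ leaves $v$, then $u$ has a direct summand
$\left(\begin{smallmatrix}0&u'\\1&0\end{smallmatrix}\right)$, where $u'$ is
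the corresponding unitary for $p\xi^{0}(h)$. So the spectrum of $u$ contains
both square roots of each point in the spectrum of $u'$. Iterating along a
path of length $m$ in $H$, we find that it contains all the $2^{m}$-th roots
of some point. As $m$ is arbitrary, the claim follows. Thus
$C\cong\varinjlim B_{n}$.

Now $K_{0}(B_{n})=\Z^{G^{0}}$, with its usual order, and
$K_{1}(B_{n})=\Z^{G^{0}}$. The basis element $t(p)$ is represented by
$1\otimes E_{p,p}$ and $z\otimes E_{p,p}$ respectively. On $K_{0}$, the map
$\phi_{n}$ sends $v$ to $\sum_{i(e)=v}t(e)=A_{G}^{T}v$. On $K_{1}$, the plain
blocks contribute nothing and $\det V=-z$ has winding number one, so $v$ goes
to $\sum_{i(h)=v}t(h)=A_{H}^{T}v$. Continuity of K-theory gives the groups.
The automorphism sends $v$ at stage $n$ to $v$ at stage $n-1$, which is
$A_{G}^{T}v$, respectively $A_{H}^{T}v$, at stage $n$.
\end{proof}

\subsection{Stable equivalence}

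A plain symbol is at distance $1$ from every other symbol. So $X_{\xi}^{u}(Q)$
consists of the sequences which agree with a point of $Q$ in all sufficiently
negative positions. For each $p$ in $L_{n}$, the set
\[
C_{p}=\{x\in X_{\xi}\mid x_{m}\text{ has edge }\tau(p_{m})
\text{ for all }m\leq n\}
\]
is non-empty, compact and open in $X_{\xi}^{u}(Q)$. Let $R_{n}\subseteq\cG^{s}$
be the set of pairs which agree in all positions greater than $n$. By Lemma
\ref{constr:local}(1), $R_{n}$ is open in $R_{n+1}$ for the product topology,
and the increasing sequences $R_{n}$ and $\cG^{s}_{N}$ are interlaced. Hence
each $R_{n}$ is open in $\cG^{s}$ and carries the product topology.

For a symbol $a=(e',\theta)$, put $\zeta(a)=\exp(2\pi i\theta)$. For $e$ in
$G^{1}$, define
\[
\chi_{e}(a)=
\begin{cases}
2^{-1/2}\zeta(a)^{\varepsilon(e)}, & \tau(e)=e'\text{ is binary},\\
1, & \tau(e)=e'\text{ is plain},\\
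0, & \tau(e)\neq e'.
\end{cases}
\]
These functions have two properties.
\begin{itemize}
\item[(a)] For each symbol $b$, the square matrix $(\chi_{e}(a))$, indexed by
the symbols $a\to b$ and the edges $e$ with $t(e)=i(b)$, is unitary. Indeed,
it is a direct sum of blocks $(1)$ and
$2^{-1/2}\left(\begin{smallmatrix}1&\omega\\1&-\omega\end{smallmatrix}\right)$,
where $\omega^{2}=\zeta(b)$.
\item[(b)] If $a\to b$, then
$\zeta(a)^{k}\chi_{e}(a)=\chi_{k\cdot e}(a)\,\zeta(b)^{k|_{e}}$. This follows
from (\ref{eq:carry}), since $\zeta(a)^{2}=\zeta(b)$ for binary $a$ and
$\zeta(a)=1$ for plain $a$.
\end{itemize}
For $p$ in $L_{n}$, let $\chi_{p}(x)=\prod_{m\leq n}\chi_{p_{m}}(x_{m})$. This
is zero off $C_{p}$. On $C_{p}$ it is a finite product and is nowhere zero.
Define $w(p,k,q)$ in $C_{c}(\cG^{s})$ by
\[
w(p,k,q)(x,y)=\chi_{p}(x)\,\zeta(x_{n+1})^{k}\,\overline{\chi_{q}(y)}
\]
for $(x,y)$ in $R_{n}$, and zero elsewhere. These functions are non-zero, and
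$\sigma_{\xi}$ sends $w(p,k,q)$ to $w(\sigma(p),k,\sigma(q))$. We check the
remaining hypotheses of Lemma \ref{k:lemma}.

In (W1), the adjoint is clear. For the product, we need
$\sum_{y}\overline{\chi_{q}(y)}\chi_{p'}(y)=\delta_{q,p'}$, where $y$ runs
over the $R_{n}$-class of a point $x$ with $i(x_{n+1})=t(q)$. If
$\tau(q)\neq\tau(p')$, every term is zero. Otherwise, sum over the finitely
many binary positions, from left to right, using the orthonormality of the
columns in (a).

For (W2), both sides vanish off $R_{n+1}\cap(C_{p}\times C_{q})$. On this
set, (b) shows that the right side equals
\[
\chi_{p}(x)\,\zeta(x_{n+1})^{k}\,\overline{\chi_{q}(y)}\,
\sum_{e}\chi_{e}(x_{n+1})\overline{\chi_{e}(y_{n+1})}.
\]
By the orthonormality of the rows in (a), the sum is $1$ if
$x_{n+1}=y_{n+1}$ and $0$ otherwise. This is (W2).

It follows that the closed span $C$ of the $w(p,k,q)$ is a $C^{*}$-subalgebra
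of $S$. Fix $p$ in $L_{n}$, and add the functions $w(p',k,p')$ over the
finitely many $p'$ with $\tau(p')=\tau(p)$. At a point $(x,y)$ of $R_{n}$, the
result is
\[
\zeta(x_{n+1})^{k}\prod_{m\leq n}\ \sum_{\tau(e)=\tau(p_{m})}
\chi_{e}(x_{m})\overline{\chi_{e}(y_{m})}.
\]
The product is $1$ if $x=y\in C_{p}$. It is zero otherwise, as we see by
applying (a) at the last position where $x$ and $y$ differ. So $C$ contains
the functions $\zeta(x_{n+1})^{k}1_{C_{p}}(x)$ on the unit space. These
separate points and have no common zero, so $C\supseteq C_{0}(X_{\xi}^{u}(Q))$
by the Stone--Weierstrass theorem.

Finally, every point of $\cG^{s}$ lies in an open bisection
$R_{n}\cap(O\times O')$, with $O\subseteq C_{p}$ and $O'\subseteq C_{q}$ for
some $p,q$ in $L_{n}$ with $t(p)=t(q)$. The function $w(p,0,q)$ is nowhere
zero there. So every continuous function with compact support in this
bisection has the form $g\,w(p,0,q)\,g'$, with $g$ in $C_{c}(O)$ and $g'$ in
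$C_{c}(O')$. A partition of unity shows that $C=S$. Lemma \ref{k:lemma} now
gives the statements about $S$ in Theorem \ref{k:main}.

\subsection{Unstable equivalence}

By (\ref{eq:cyl}) and Proposition \ref{constr:model}(2), $\pi_{\xi}$ is a
homeomorphism from $X_{G}^{s}(P)$ to $X_{\xi}^{s}(Q)$. We use it to identify
these spaces. Let $M_{n}$ be the set of paths $p=(p_{m})_{m\geq n}$ in $G$
which agree with a point of $P$ in all large positions. Put $i(p)=i(p_{n})$,
and let $[p]$ be the compact open set of bi-infinite paths extending $p$.

For $k$ in $\Z$ and $p,q$ in $M_{n}$ with $i(p)=i(q)$, let $Z(p,k,q)$ be the
set of pairs $(y,x)$ in $[p]\times[q]$ for which there is a carry sequence
$(c_{m})_{m\leq n}$ from $(x_{m})_{m<n}$ to $(y_{m})_{m<n}$ with $c_{n}=k$.
Thus $y$ is obtained from $x$ by replacing $q$ with $p$ and adding $k$ to what
lies on the left. By (\ref{eq:cocycle}), this addition is an action of $\Z$.
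So $Z(p,k,q)$ is the graph of a homeomorphism $[q]\to[p]$, and the
characteristic functions $w(p,k,q)$ of these sets satisfy (W1). Sorting the
pairs according to $e=x_{n-1}$ gives
\begin{equation}
\label{eq:split}
Z(p,k,q)=\bigsqcup_{t(e)=i(p)}Z\bigl((k\cdot e)p,\ k|_{e},\ eq\bigr).
\end{equation}

We claim that these sets are compact open bisections which cover $\cG^{u}$.
On $Z(p,k,q)$, Lemma \ref{constr:carry} gives
$|\Delta_{m}|\leq 2^{m-n}(|k|+1)$ for $m\leq n$. Hence, for every $m$,
\[
\rho(\Pi(x)_{m},\Pi(y)_{m})\leq 2^{m-n+1}(|k|+1),
\]
the inequality being trivial for $m\geq n$. The same bound then holds for
$d_{\xi}(\sigma^{m}\Pi(x),\sigma^{m}\Pi(y))$. So $Z(p,k,q)$ lies in a single
$\cG^{u}_{N}$. It is therefore the image of a continuous section of the source
map over $[q]$, and is compact and open because $\cG^{u}$ is \'etale.

Conversely, let $(y,x)$ be in $\cG^{u}$. Choose $n$ with
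$\rho(\Pi(x)_{m},\Pi(y)_{m})\leq 2^{-1}$ for all $m\leq n$. For these $m$, we
have $\tau(x_{m})=\tau(y_{m})$, and $r_{m}(x)-r_{m}(y)$ is within $1/4$ of an
integer $c_{m}$. By the last statement of Lemma \ref{constr:carry}, $(c_{m})$
is a carry sequence. This proves the claim.

Every function in $C_{c}(\cG^{u})$ is thus a finite sum of continuous
functions supported in sets $Z(p,k,q)$. On a bisection, the $C^{*}$-norm is
the supremum norm, and iterating (\ref{eq:split}) partitions $Z(p,k,q)$ into
arbitrarily small sets of the same kind. This gives (W3).

Now reverse all edges of $G$ and $H$, and replace the index $m$ by $-m$. Then
$M_{n}$ becomes $L_{-n}$ for the reversed graph, and (\ref{eq:split}) becomes
(W2). The adjacency matrices are transposed, and $\sigma_{\xi}$ becomes the
inverse of the automorphism in Lemma \ref{k:lemma}. The lemma gives the
statements about $U$, and the proof of Theorem \ref{k:main} is complete.

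\begin{rem}
The proof gives an explicit isomorphism between the unstable algebra for
$(G,H,\xi)$ and the stable algebra for the reversed graphs. Haslehurst
\cite{Ha} observed, by classification, that his algebras are isomorphic to
those of \cite{Pu:preK}.
\end{rem}

\section{Realizations}
\label{real}

The coordinates also give the geometric results of \cite{Pu:bin}. Hume and
Whittaker \cite{HW} have improved the second of these to an embedding in the
plane.

\begin{thm}
\begin{enumerate}
\item Each connected component of $X_{\xi}^{+}$ is a point or a circle. Points
occur if $G$ has a plain edge, and circles occur if $H$ has a cycle.
\item The map sending $x=(e_{n},\theta_{n})_{n\geq0}$ to
$\bigl((e_{n})_{n},\ \sum_{n}5^{-n}\zeta(x_{n})\bigr)$ embeds $X_{\xi}^{+}$ in
$X_{G_{\xi}}^{+}\times\C$, and hence in $\R^{3}$.
\end{enumerate}
\end{thm}

\begin{proof}
The path $(e_{n})$ is constant on each component, so we fix it and consider
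the points above it. If it has infinitely many plain edges, each $\theta_{n}$
is confined to a finite set, and the fibre is totally disconnected. Otherwise,
let $m\geq0$ be least such that $e_{n}$ is binary for all $n\geq m$. Then
$\theta_{m}$ is arbitrary and determines the later coordinates, while the
earlier ones range over a finite set independent of $\theta_{m}$. So the
fibre is a finite disjoint union of circles. This proves part 1.

For part 2, let $x\neq y$ lie above the same path. Put
$\delta_{j}=|\zeta(x_{j})-\zeta(y_{j})|$, and let $n$ be least with
$\delta_{n}\neq0$. Whenever $\delta_{j}\neq0$, the edge $e_{j}$ is binary, so
$\delta_{j+1}\leq2\delta_{j}$; if moreover $\delta_{j+1}=0$, then $\delta_{j}$
has the largest possible value, $2$. It follows that
$\delta_{j}\leq2^{j-n}\delta_{n}$ for all $j\geq n$. Hence
$\sum_{j>n}5^{-j}\delta_{j}\leq\frac23\,5^{-n}\delta_{n}$, and the two sums
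are different. The map is continuous and injective on a compact space, and
$X_{G_{\xi}}^{+}$ embeds in $\R$.
\end{proof}

\end{document}
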